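\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}

\title{Recurrence of Divisors and Invariant Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

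\begin{document}

\begin{abstract}
Let $D$ be an irreducible divisor which wanders under a surjective endomorphism $\phi$ of a normal variety. We show that either the points of $D$ that return to $D$ are Zariski dense in $D$, or $D$ lies in a fiber of an equivariant rational fibration to a curve. Lesieutre and Litt proved this for automorphisms of smooth projective varieties in characteristic zero. Here the characteristic is arbitrary, the variety need not be proper, and $\phi$ need not be invertible, \'etale or separable. Allowing an iterate, it is enough to control the returns along a set of times of positive density.

The underlying result is a criterion valid for dominant rational maps. To every divisor $D$ we attach an equivariant fibration, and we prove that a subvariety with dense orbit meets the iterated preimages of $D$ in a non-dense set if and only if this fibration contracts its iterates.
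\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This paper concerns an algebraic form of Poincar\'e recurrence. Let $\phi$ be a self-map of a variety $X$, and let $D\subset X$ be an irreducible divisor. Returning to $D$ at a given time is a single condition on a point of $D$, so one expects the set
\[
R(D)=\{d\in D:\phi^n(d)\in D\text{ for some }n\geq1\}
\]
to be Zariski dense in $D$. There is an evident way for this to fail: $\phi$ may preserve a fibration over a curve, and $D$ may lie over a point with infinite orbit.

Lesieutre and Litt \cite[Theorem 1.4]{LL} showed that this is the only obstruction when $\phi$ is an automorphism of a smooth projective variety in characteristic zero. They bound the tangencies between the divisors $\phi^n(D)$ by a non-reduced dynamical Mordell--Lang theorem, separate these divisors by blow-ups, and apply the theorem of Bogomolov--Pirutka--Silberstein on disjoint divisors \cite{BPS}. The argument is tied to its hypotheses. The dynamical Mordell--Lang statement is false in characteristic $p$ and is not known for general ramified endomorphisms. The theorem on disjoint divisors is false on the affine plane \cite[Theorem 1.2]{BPS}. We give a different argument, which removes all of these restrictions and also treats the visits to $D$ of subvarieties of any dimension.

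We state the results in this section, and test their limits on examples in Section~\ref{examples}. Section~\ref{prelim} collects facts about preimages and fibrations. In Section~\ref{core} we attach a fibration to a divisor, and in Section~\ref{valuations} we prove the general criterion. Section~\ref{separation} applies it to the returns of a divisor, and Section~\ref{times} treats sparse sets of times.

The ground field $k$ is algebraically closed, of any characteristic. Varieties are integral and separated, but not necessarily proper. A \emph{fibration} is a dominant rational map $f:X\rat B$ to a normal projective variety such that $k(B)$ is algebraically closed in $k(X)$; we allow $B$ to be a point and $f$ to be birational. It is \emph{equivariant} if $f\circ\phi=\tau\circ f$ for some $\tau:B\rat B$, that is, if $\phi^*k(B)\subseteq k(B)$. A prime divisor is \emph{vertical} if it does not dominate $B$, and \emph{horizontal} otherwise.

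\begin{theorem}
\label{endothm}
Let $\phi$ be a surjective endomorphism of a normal variety $X$. Let $D\subset X$ be a prime divisor such that the closures of the $\phi^n(D)$, $n\geq0$, are pairwise distinct divisors. If $R(D)$ is not Zariski dense in $D$, then:
\begin{enumerate}
\item there are a fibration $f:X\rat C$ to a curve and a finite morphism $\tau:C\to C$, with $f\circ\phi=\tau\circ f$, such that $f(D)$ is a point with infinite $\tau$-orbit;
\item there is a projective birational morphism $\pi:X'\to X$, with $X'$ normal, such that $f\circ\pi$ is a morphism, $\phi$ lifts to an endomorphism $\psi$ of $X'$, and the images $\psi^n(\tilde D)$ of the strict transform of $D$ are pairwise disjoint.
\end{enumerate}
Conversely, if $\phi$ is finite and \textup{(1)} holds, then $R(D)$ is not Zariski dense in $D$.
\end{theorem}

A surjective endomorphism of a projective variety is finite, so in that case the theorem is an equivalence for every divisor that is not preperiodic. No iterate of $\phi$ is needed.

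For the general statement, let $X$ be a normal variety and let $\phi:X\rat X$ be a dominant rational map defined at all points of codimension one. This condition is automatic if $X$ is proper or $\phi$ is a morphism. For a reduced divisor $Z$, let $\phi^\#Z$ be the union of the prime divisors whose generic point is sent into $Z$, and put
\[
D_{-m}=(\phi^\#)^mD\qquad(m\geq0).
\]
This is $\phi^{-m}(D)$ if $\phi$ is a finite morphism, and it is the strict transform of $D$ under $\phi^m$ if $\phi$ contracts no divisor. A subvariety $Y$ with generic point $\eta_0$ \emph{has dense orbit} if the points $\eta_{n+1}=\phi(\eta_n)$ are all defined and are dense in $X$. We write $Y_n$ for the closure of $\eta_n$.

\begin{theorem}
\label{criterion}
Let $X$ and $\phi$ be as above, let $D\subset X$ be a reduced divisor, and let $Y\subseteq X$ be a subvariety with dense orbit. The following are equivalent.
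\begin{enumerate}
\item The union of the sets $Y\cap D_{-m}$, over all $m\geq0$ with $Y\not\subseteq D_{-m}$, is not Zariski dense in $Y$.
\item There is an equivariant fibration $f:X\rat B$ such that all but finitely many components of the divisors $D_{-m}$ are vertical, and such that $f(Y_n)$ is a point for every sufficiently large $n$ for which $f$ is defined at $\eta_n$.
\end{enumerate}
The fibration in \textup{(2)} can be taken to depend only on $\phi$ and $D$.
\end{theorem}

Call a prime divisor $D$ \emph{wandering} if its images $D_n$, $n\geq0$, are pairwise distinct divisors and the $D_{-m}$ have infinitely many components in all. For an automorphism this says that $D$ is not periodic. Taking $Y=D$ gives the version of Theorem~\ref{endothm} for rational maps.

\begin{corollary}
\label{ratcor}
Let $D$ be a wandering prime divisor. If $\bigcup_{m\geq1}D\cap D_{-m}$ is not Zariski dense in $D$, then there is an equivariant fibration $f:X\rat C$ to a curve such that $f(D)$ is a point with infinite orbit.
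\end{corollary}

It is not necessary to control the returns at all times.

\begin{theorem}
\label{sparsethm}
Let $D$ be a wandering prime divisor, let $V\subsetneq D$ be closed, and put
\[
I=\{m\geq1:D\cap D_{-m}\subseteq V\}.
\]
Suppose that either
\begin{enumerate}
\item $I$ has positive upper Banach density, or
\item $I$ is infinite, $k$ has characteristic zero, $X$ is smooth and projective, and $\phi$ is an automorphism.
\end{enumerate}
Then $D$ is vertical for a fibration to a curve which is equivariant for some iterate of $\phi$.
\end{theorem}

Thus, in the setting of \cite{LL}, the intersections $D\cap\phi^{-m}(D)$ are dense along \emph{every} infinite set of times, unless an iterate preserves a pencil containing $D$. In characteristic $p$ this is false (Example~\ref{charp}). Part (2) is the only result here that uses a dynamical Mordell--Lang theorem.

The idea behind Theorem~\ref{criterion} is as follows. Consider the functions whose zeros and poles lie on the $D_{-m}$. Their pullbacks under the iterates of $\phi$ restrict to units on one fixed open subset of $Y$. The orders of these units along the boundary may vary wildly with the iterate. Along an ultrafilter, however, they define finitely many valuations of $k(X)$, each of rational rank at most $\dim X$. Hence a subgroup of finite corank consists of functions that are constant on the iterates of $Y$. This bound on ranks replaces the bound on tangencies in \cite{LL}.

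Some of the ingredients are familiar. Finite generation of class groups is used to produce functions from infinitely many invariant hypersurfaces in \cite{BRS,BMT}. Lemma~\ref{smallest} is a variant of the terminal fibration which Bell--Moosa--Topaz attach to a set of prime divisors \cite{BMT}. Ultrapowers of a function field with its valuations are standard in the theory of globally valued fields \cite{GVF}. Condition (1) of Theorem~\ref{criterion} is a function field analogue of the integrality of an orbit with respect to $D$. That problem was studied on $\P^1$ by Silverman \cite{Sil}, and in characteristic $p$ by Carney--Hindes--Tucker \cite{CHT}; see Levin--Yasufuku \cite{LY} for $\P^2$. Bell--Chen--Hossain \cite{BCH} describe, in characteristic zero, the dense orbits along which a given function takes $S$-unit values.

Two further extensions suggest themselves, and both are false. One cannot obtain points returning twice by excluding fibrations to surfaces (Example~\ref{twice}), and one cannot replace $D$ by a subvariety of middle dimension (Example~\ref{middle}). For rational maps, one cannot count only the points whose orbits avoid the indeterminacy locus (Example~\ref{indet}). We have not settled the following intermediate version.

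\begin{question}
If $\phi$ contracts divisors, does Corollary~\ref{ratcor} remain true with $D_{-m}$ replaced, both there and in the definition of wandering, by the strict transform of $D$ under $\phi^m$?
\end{question}

\section{Some examples}
\label{examples}

Except in Example~\ref{charp}, we work over $\C$. We use the open set $X^\circ$ and Lemma~\ref{fibers} from Section~\ref{prelim}. The first example shows that $D$ must wander in both directions.

\begin{example}
Let $\phi(x,y)=(y,xy+1)$ on $\A^2$. The degrees of its iterates are Fibonacci numbers, so it has no equivariant fibration to a curve: a birational surface map with such a fibration has dynamical degree $1$ \cite{DF}. The line $y=0$ is contracted to $(0,1)$, whose orbit stays in the region $y>0$. So no point of this line returns to it.

Now let $X$ be the blow-up of $\A^2$ at $(0,1)$, and let $D$ be the strict transform of the line $x=0$. The map $\phi$ lifts to an isomorphism $\A^2\to X\setminus D$, and so induces a dominant endomorphism of $X$ whose image misses $D$. The forward images of $D$ are curves of unbounded degree, hence pairwise distinct. Thus ``surjective'' cannot be weakened to ``dominant'' in Theorem~\ref{endothm}.
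\end{example}

\begin{example}
\label{indet}
Let $\phi_0(x,y)=(xy,y)$, and define a birational map $\sigma:\A^2\rat\P^2$ by
\[
\sigma(x,y)=[\,y-x^2:x+1:(x+1)(y-x^2)\,].
\]
It maps the complement of $\Sigma=\{(x+1)(y-x^2)=0\}$ isomorphically onto the torus, and contracts the two components of $\Sigma$ to points. It does not contract their images under $\phi_0$, so $\phi=\sigma\phi_0\sigma^{-1}$ is undefined at these two points. Let $D$ be the image of the line $x=1$. Its iterates are the images of the curves $x=y^n$, $n\in\Z$. Their degrees tend to infinity with $|n|$, so $D$ is wandering and is not vertical for any equivariant fibration to a curve.

For $t\neq0,1$, the orbit of $\sigma(1,t)$ is $\sigma(t^n,t)$ until $(t^n,t)$ reaches $\Sigma$. If $t$ is a root of unity, this does happen: $t^n=-1$ for some $n$ if its order is even, and $t^{2n}=t$ for some $n$ if its order is odd. If $t$ is not a root of unity, the orbit never returns to $D$. So only finitely many points of $D$ have a well-defined forward orbit which returns to $D$.
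\end{example}

\begin{example}
\label{charp}
Let $k$ have characteristic $p$, and let $t\in k$ be transcendental over $\mathbb F_p$. Consider the automorphism $\phi(x,y)=(tx,(1-t)y)$ of $\P^2$, the line $D=\{x+y=1\}$, and the point $v=(t,1-t)\in D$. If $q>1$ is a power of $p$, then $\phi^{q-1}(v)\in D$, so $D\cap D_{-(q-1)}=\{v\}$. Thus $I$ is infinite for $V=\{v\}$.

Suppose that $D$ is vertical for a $\phi^N$-equivariant fibration $f$ to a curve. Then $D$ and $\phi^N(D)$ lie over different points, so they meet in the finite invariant set where $f$ is undefined. But the only periodic points of $\phi$ are the three coordinate points, and none lies on $D$.
\end{example}

A dimension count suggests that a dense set of points of $D$ should return twice, unless $D$ is vertical for an equivariant fibration to a curve or a surface. This is false.

\begin{example}
\label{twice}
Let $\mathcal E\to T=\A^1\setminus\{0,1\}$ be the Legendre family, with a section $\epsilon$ of order $2$. On $X=\mathcal E\times_T\mathcal E$ take the finite \'etale map $\phi(x,y)=(2x,4y)$ and the divisor $D=\{x+y=\epsilon\}$. A point $(x,y)\in D$ returns at time $n\geq1$ exactly when $2^n(2^n-1)y=\epsilon$. Then $y$ is torsion, and the $2$-part of its order is $2^{n+1}$. So no point returns twice.

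Suppose that $D$ is vertical for a $\phi^N$-equivariant fibration $f$ with $\dim B\leq2$. For positive multiples $n$ of $N$, the divisors $D_n=\{y=-2^nx\}$ are vertical. Fix one, $D_a$, which meets $X^\circ$. For $n>a$, the curve $D_a\cap D_n$ contains the locus $\Gamma_n\subset D_a$ where $x$ has exact order $2^{n-a}-1$. The monodromy of the Legendre family is transitive on the points of a given odd order. So $\Gamma_n$ is irreducible, and its degree over $T$ tends to infinity. All but finitely many $\Gamma_n$ meet $X^\circ$. By Lemma~\ref{fibers}(1), $D_a\cap D_n\cap X^\circ$ is a union of fibers, so these $\Gamma_n$ are closures of fibers. This is impossible, since one-dimensional fibers of $f$ have bounded degree over $T$.
\end{example}

The same dimension count applies to subvarieties of middle dimension. Here the analogue of Theorem~\ref{endothm} fails even for projective automorphisms.

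\begin{example}
\label{middle}
Take a totally real quartic field with Galois group $S_4$ and a unit $u\neq\pm1$. Let $M\in\SL_4(\Z)$ be multiplication by $u^2$ on the ring of integers, with distinct eigenvalues $\lambda_i>0$. If $\lambda_1\lambda_2=\lambda_3\lambda_4$, then $\lambda_1\lambda_2=1$, and conjugating gives $\lambda_1\lambda_3=1$, which is absurd. So the eigenvalues $\mu_1,\dots,\mu_6$ of $A=\wedge^2M$ are distinct, positive and Galois conjugate. Let $E$ be an elliptic curve without complex multiplication, and let $\phi$ be the automorphism of $X=E\otimes\wedge^2\Z^4\cong E^6$ given by $A$.

Let $e\in\Z^4$ be a basis vector and put $P=e\wedge\Z^4$. For $n\neq0$, the lattices $P$ and $A^nP$ have rank $3$ and both contain $e\wedge M^ne\neq0$. So $E\otimes P$ and its image under $\phi^n$ generate a proper abelian subvariety $W_n$. Since $A^n-1$ is an isogeny, a very general $a\in X$ satisfies $(A^n-1)a\notin W_n$ for all $n\neq0$. The threefold $Z=a+E\otimes P$ is then disjoint from all its iterates.

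Nevertheless, no iterate $\phi^N$ has an equivariant fibration with $0<\dim B<6$. Otherwise let $F$ be the closure of a very general fiber. The $\phi^{Nn}(F)$, $n\in\Z$, are closures of fibers, so they have bounded volume. Choose linear coordinates with $\phi^*dz_j=\mu_j\,dz_j$. In the corresponding flat metric, the volume of $\phi^n(F)$ is
\[
\sum_{|J|=\dim F}\mu_J^{2n}\int_F|dz_J|^2,\qquad \mu_J=\prod_{j\in J}\mu_j .
\]
So $dz_J$ vanishes on $F$ unless $\mu_J=1$. The Pl\"ucker vector of each tangent space of $F$ is therefore fixed by $A$, and the tangent space is one of the finitely many $A$-invariant subspaces. Hence $F$ is a translate of an invariant abelian subvariety. This contradicts the irreducibility of the characteristic polynomial of $A$.
\end{example}

\section{Preimages of divisors and fibrations}
\label{prelim}

From now on $X$, $\phi$ and $D$ are as in Theorem~\ref{criterion}, and $\N=\{0,1,2,\dots\}$. Points are scheme-theoretic. We say that $\phi^n(x)$ is defined if $\phi$ is defined at $x,\phi(x),\dots,\phi^{n-1}(x)$. The support of the divisor of $g\in k(X)^*$ is denoted $|\divi g|$. Since $X$ is normal, $g$ is an invertible regular function on its complement.

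\begin{lemma}
\label{pullback}
Let $Z$ be a reduced divisor and let $n\geq0$.
\begin{enumerate}
\item If $x\in(\phi^\#)^nZ$ and $\phi^n(x)$ is defined, then $\phi^n(x)\in Z$.
\item For $g\in k(X)^*$ we have $|\divi(\phi^n)^*g|\subseteq(\phi^\#)^n|\divi g|$.
\item If $\phi^n(x)$ is defined, lies on $Z$, and is a smooth point of $X$, then $x\in(\phi^\#)^nZ$.
\item If the $D_{-m}$ have infinitely many components in all, then so do the $D_{-m}$ with $m$ in any infinite subset of $\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we may take $n=1$. Claim (1) follows from the continuity of $\phi$ on its domain. If a prime divisor $F$ is not contained in $\phi^\#|\divi g|$, then $\phi$ sends its generic point to a point where $g$ is a unit, so $\ord_F\phi^*g=0$. This gives (2).

For (3), let $F$ be a component of $Z$ through $\phi^n(x)$, and let $h$ be a local equation of $F$ at that point. Write $|\divi h|=F\cup R$ with $\phi^n(x)\notin R$. The function $(\phi^n)^*h$ is regular at $x$ and vanishes there. By (2), $x$ lies on $(\phi^\#)^nF\cup(\phi^\#)^nR$, and by (1) it does not lie on $(\phi^\#)^nR$.

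For (4), suppose that $D_{-m}$ is contained in $Z'=\bigcup_{i<m}D_{-i}$ for some $m$. Then $\phi^\#Z'\subseteq Z'$, so every $D_{-j}$ lies in $Z'$, contrary to hypothesis. Hence each $D_{-m}$ has a component that does not occur earlier.
\end{proof}

Every intermediate field $k\subseteq L\subseteq k(X)$ which is algebraically closed in $k(X)$ is the function field of the base of a fibration $f:X\rat B$. A prime divisor $F$ is vertical exactly when $\ord_F$ is nontrivial on $L$. The generic fiber of $f$ is geometrically irreducible. We may therefore fix a smooth dense open set $X^\circ\subseteq X$ and an affine open set $B^\circ\subseteq B$ such that $f$ restricts to a flat surjective morphism $X^\circ\to B^\circ$ with irreducible fibers.

\begin{lemma}
\label{fibers}
Let $f:X\rat B$ be a fibration and let $F\subset X$ be a prime divisor.
\begin{enumerate}
\item If $F$ is vertical, then $F\cap X^\circ$ is a union of fibers of $X^\circ\to B^\circ$.
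\item If $h\in k(B)$ is regular at $x\in X^\circ$, then it is regular at $f(x)$.
\item If $f$ is equivariant and the image $F_1$ of $F$ under $\phi$ is a divisor, then $F$ is vertical if and only if $F_1$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $F$ meets $X^\circ$, and let $T\subsetneq B^\circ$ be the closure of its image. The map $X^\circ\to B^\circ$ is flat with irreducible fibers, so the preimage of $T$ is irreducible. It is a proper closed subset containing the divisor $F\cap X^\circ$, and so equals it.

Claim (2) holds because $\cO_{B,f(x)}\to\cO_{X,x}$ is faithfully flat.

For (3), the valuation $\ord_F\circ\,\phi^*$ is a positive multiple of $\ord_{F_1}$. So $F_1$ is horizontal exactly when $\ord_F$ is trivial on $\phi^*k(B)$. As $k(B)$ is algebraic over $\phi^*k(B)$, this holds exactly when $\ord_F$ is trivial on $k(B)$.
\end{proof}

\section{The fibration attached to a divisor}
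\label{core}

We need one arithmetic fact.

\begin{theorem}[Roquette; see \cite{Kahn}]
The divisor class group of a normal integral scheme of finite type over $\Z$ is finitely generated.
\end{theorem}

Choose a finitely generated subfield $k_0\subseteq k$ over which $X$, $D$, the domain of $\phi$, and $\phi$ itself are defined. Let $X_0$ be the resulting normal variety over $k_0$. It is the generic fiber of a normal scheme of finite type over $\Z$, whose class group surjects onto $\Cl(X_0)$. So $\Cl(X_0)$ is finitely generated. By flatness of $X\to X_0$ and induction on $m$, each $D_{-m}$ is the full preimage of a reduced divisor on $X_0$.

For $M\subseteq\N$, let $\Lambda_M$ be the group of those $g\in k_0(X_0)^*$ for which every component of $\divi g$ is a component of some $D_{-m}$ with $m\in M$. Put $\Lambda=\Lambda_\N$. Lemma~\ref{pullback}(2) gives $\phi^*\Lambda\subseteq\Lambda$. The rank of an abelian group $G$ means $\dim_{\mathbb Q}G\otimes\mathbb Q$.

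\begin{definition}
An intermediate field $k\subseteq L\subseteq k(X)$ is \emph{$M$-large} if it is algebraically closed in $k(X)$ and $\Lambda_M/(\Lambda_M\cap L^*)$ has finite rank. It is \emph{large} if it is $\N$-large.
\end{definition}

\begin{lemma}
\label{vertical}
If $L$ is $M$-large, then all but finitely many components of the divisors $D_{-m}$, $m\in M$, are vertical for the fibration defined by $L$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of prime divisors of $X_0$ lying under these components. The cokernel of $\divi:\Lambda_M\to\bigoplus_{G\in\mathcal G}\Z G$ embeds in $\Cl(X_0)$. So the image $\Delta$ of $\Lambda_M\cap L^*$ has finite corank in $\bigoplus\Z G$.

If a horizontal component lies over $G\in\mathcal G$, then the coefficient of $G$ vanishes on $\Delta$. These coefficients are linearly independent functionals, so only finitely many of them can vanish on $\Delta$. Finally, only finitely many components lie over each $G$.
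\end{proof}

\begin{lemma}
\label{smallest}
There is a smallest large field $L_D$, and $\phi^*L_D\subseteq L_D$.
\end{lemma}

\begin{proof}
The field $k(X)$ is large, and the intersection of two large fields is large. Let $L_D$ be a large field of minimal transcendence degree. If $L$ is large, then $L_D$ is algebraic over $L\cap L_D$. Since $L\cap L_D$ is algebraically closed in $k(X)$, we get $L_D\subseteq L$.

The field $L'=\{g\in k(X):\phi^*g\in L_D\}$ is algebraically closed in $k(X)$. Since $\phi^*\Lambda\subseteq\Lambda$, the map $\phi^*$ embeds $\Lambda/(\Lambda\cap L'^*)$ in $\Lambda/(\Lambda\cap L_D^*)$. So $L'$ is large, and $L_D\subseteq L'$.
\end{proof}

Let $f_D$ be the fibration defined by $L_D$. By the two lemmas it is equivariant, and all but finitely many components of the $D_{-m}$ are vertical for it.

\section{Limits of valuations along an orbit}
\label{valuations}

Let $Y\subseteq X$ be a subvariety with dense orbit $(\eta_n)$. An ultrafilter $\cU$ on $\N$ is \emph{generic} if it contains $\{n:\eta_n\in U\}$ for every nonempty open set $U\subseteq X$. These sets have the finite intersection property, so generic ultrafilters exist. Fix one, and say that a statement holds for \emph{most} $n$ if it holds on a member of $\cU$.

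Let $g\in k(X)^*$. For most $n$, the function $g$ is a unit at $\eta_n$. Then $(\phi^n)^*g$ is a unit at $\eta_0$, with a residue $g_n\in k(Y)^*$. The function $g$ is constant on $Y_n$ exactly when $g_n\in k$. The map $g\mapsto(g_n)_n$ embeds the field $k(X)$ in the ultrapower $k(Y)^{\cU}$. Let
\[
L_\cU=\{g\in k(X):g\text{ is constant on }Y_n\text{ for most }n\}.
\]
This is the preimage of the algebraically closed subfield $k^\cU$, so it is a field which is algebraically closed in $k(X)$.

The next proposition is the key step.

\begin{proposition}
\label{key}
Let $V\subsetneq Y$ be closed and let $M\subseteq\N$. Suppose that for each $m\in M$ we have $Y\cap D_{-m-n}\subseteq V$ for most $n$. Then $L_\cU$ is $M$-large.
\end{proposition}

\begin{proof}
Choose a nonempty smooth affine open set $Y^\circ\subseteq Y\setminus V$, and a normal projective variety $\overline Y$ containing $Y^\circ$ as an open subset. Let $v_1,\dots,v_s$ be the valuations of $k(Y)$ given by the prime divisors of $\overline Y$ outside $Y^\circ$.

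For $g\in k(X)^*$, let $w_i(g)$ be the class of the sequence $(v_i(g_n))_n$ in the totally ordered abelian group $\Z^\cU$. Each instance of a valuation axiom involves finitely many functions and holds for most $n$. So $w_i$ is a valuation of $k(X)$, trivial on $k$. Its value group has rank at most $\dim X$, by Abhyankar's inequality. Indeed, if some functions have linearly independent values, then distinct monomials in them have distinct values, so they are algebraically independent over $k$. Consequently the subgroup
\[
\Lambda'=\{g\in\Lambda_M:w_1(g)=\dots=w_s(g)=0\}
\]
has corank at most $s\dim X$ in $\Lambda_M$.

It remains to show that $\Lambda'\subseteq L_\cU$. Let $g\in\Lambda'$, and choose a finite set $M_0\subseteq M$ with $|\divi g|\subseteq\bigcup_{m\in M_0}D_{-m}$. By Lemma~\ref{pullback}(2), the function $(\phi^n)^*g$ is regular and invertible outside $\bigcup_{m\in M_0}D_{-m-n}$. For most $n$ this union misses $Y^\circ$, and so $g_n$ is a unit on $Y^\circ$. For most $n$ we also have $v_i(g_n)=0$ for all $i$. Then $g_n$ has no zeros or poles on the normal projective variety $\overline Y$, and is constant.
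\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Assume (1), and let $V\subsetneq Y$ be the closure of the union in question. We show that (2) holds with $f=f_D$. Fix $m$. For most $n$ we have $\eta_n\notin D_{-m}$. By Lemma~\ref{pullback}(1) this gives $Y\not\subseteq D_{-m-n}$, and hence $Y\cap D_{-m-n}\subseteq V$. By Proposition~\ref{key} the field $L_\cU$ is large, so $k(B)=L_D\subseteq L_\cU$.

The coordinate ring of $B^\circ$ is finitely generated. So there is an $a$ such that $\eta_a\in X^\circ$ and all of its generators are constant on $Y_a$. Thus $b=f(\eta_a)$ is a closed point. Suppose that $n\geq a$ and that $f$ is defined at $\eta_n$, and let $h\in\cO_{B,f(\eta_n)}$. The function $(\phi^{n-a})^*h$ belongs to $k(B)$ and is regular at $\eta_a$. By Lemma~\ref{fibers}(2) it is regular at $b$, and hence constant on $Y_a$. So $h$ is constant on $Y_n$. As this holds for every $h$, the image $f(Y_n)$ is a point.

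Conversely, assume (2), and let $H$ be the union of the finitely many horizontal components of the $D_{-m}$. Every tail of the orbit is dense. So we can choose $n$ such that $\eta_n\in X^\circ\setminus H$ and $b=f(\eta_n)$ is a closed point. Let $Y'\subseteq Y$ be the dense open set of points $y$ for which $\phi^n(y)$ is defined and lies in $X^\circ\setminus H$.

Suppose that $m\geq n$ and $y\in Y'\cap D_{-m}$. By Lemma~\ref{pullback}(1), the point $\phi^n(y)$ lies on a component $F$ of $D_{-(m-n)}$, which must be vertical. This point also lies on $Y_n\cap X^\circ$, and hence over $b$. By Lemma~\ref{fibers}(1), $F$ contains the whole fiber of $X^\circ$ over $b$, and in particular $\eta_n$. Lemma~\ref{pullback}(3) now gives $\eta_0\in D_{-m}$, that is, $Y\subseteq D_{-m}$. So the union in (1) is contained in the union of $Y\setminus Y'$ and the finitely many proper closed subsets $Y\cap D_{-m}$ with $m<n$ and $Y\not\subseteq D_{-m}$.
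\end{proof}

\section{Separating the iterates of a divisor}
\label{separation}

\begin{proof}[Proof of Corollary~\ref{ratcor}]
The $D_n$ are distinct divisors, so $D$ has dense orbit. Theorem~\ref{criterion} applies with $Y=D$ and gives a fibration $f:X\rat B$. Infinitely many components of the $D_{-m}$ are vertical, so $B$ is not a point. For large $n$ the divisor $D_n$ meets $X^\circ$ and is mapped to a point. The fibers of $X^\circ\to B^\circ$ have codimension $\dim B$, so $\dim B=1$. Hence $B$ is a smooth projective curve $C$, and the induced map $\tau$ is a finite morphism.

By Lemma~\ref{fibers}(3), $D$ is vertical, say with $f(D)=c$. Then $f(D_n)=\tau^n(c)$ for all $n\geq0$. Only finitely many prime divisors lie over a given point of $C$, so the orbit of $c$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{endothm}]
Since $\phi$ is surjective, every prime divisor is dominated by a prime divisor. So there are prime divisors $F_0=D,F_1,F_2,\dots$ with $F_{m+1}$ dominating $F_m$, and $F_m\subseteq D_{-m}$. If $F_i=F_j$ with $i<j$, applying $\phi^j$ gives $D_{j-i}=D$, which is excluded. Thus $D$ is wandering. Since $D_{-m}\subseteq\phi^{-m}(D)$, Corollary~\ref{ratcor} gives (1).

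For (2), let $X'$ be the normalization of the closure of the graph of $f$ in $X\times C$. The morphism $\phi\times\tau$ restricts to a dominant endomorphism of this closure, and therefore lifts to an endomorphism $\psi$ of $X'$. The set $\psi^n(\tilde D)$ lies over $\tau^n(f(D))$, and these points are distinct.

For the converse, let $\phi$ be finite. As $X$ is normal, the going-down theorem shows that every component of $\phi^{-m}(D)$ is a divisor mapping onto $D$. So $D_{-m}=\phi^{-m}(D)$. By Lemma~\ref{fibers}(3), all these components and all the $D_n$ are vertical. Thus condition (2) of Theorem~\ref{criterion} holds for $Y=D$. Since $D\not\subseteq D_{-m}$ for $m\geq1$, the union in condition (1) is $R(D)$, which is therefore not dense.
\end{proof}

\begin{remark}
If $\phi$ is an automorphism, then $\phi^*k(C)$ is algebraically closed in $k(X)$, so $\tau$ and $\psi$ are automorphisms. In characteristic zero, an equivariant resolution \cite[3.4.1]{Kollar} makes $X'$ smooth. If $X$ is projective, all but finitely many fibers of $X'\to C$ are then integral. Since $f(D)$ has infinite orbit, $\tilde D$ is a whole fiber and moves in a family. This recovers the remaining assertions of \cite[Theorem 1.4]{LL}.
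\end{remark}

\section{Bounds on the exceptional times}
\label{times}

Call a subset of $\N$ \emph{null} if its upper Banach density is zero, and write $A-m=\{n\in\N:n+m\in A\}$. A finite union of null sets is null. We use Poincar\'e recurrence in the following form: if $A$ is not null, then $A\cap(A-m)$ is not null for arbitrarily large $m$. Indeed, suppose that $A$ has upper Banach density $\delta>0$, and take $r>1/\delta$ and any $q\geq1$. The sets $A,A-q,\dots,A-rq$ cannot have null pairwise intersections, as their union would then have density greater than $1$.

\begin{proof}[Proof of Theorem~\ref{sparsethm} in case \textup{(1)}]
Put $A_0=I$. Choose inductively $m_1<m_2<\cdots$ such that $A_i=A_{i-1}\cap(A_{i-1}-m_i)$ is not null. The $A_i$ and the complements of null sets together have the finite intersection property. Let $\cU$ be an ultrafilter containing them all. No member of $\cU$ is null. It is generic for $Y=D$, because a proper closed subset of $X$ contains only finitely many $D_n$.

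Since $A_i\subseteq I-m_i$, Proposition~\ref{key} applies with $M=\{m_1,m_2,\dots\}$. By Lemmas~\ref{pullback}(4) and~\ref{vertical}, the fibration defined by $L_\cU$ has vertical divisors. So there is a nonconstant $g\in L_\cU$. The set $A$ of $n$ such that $g$ is defined and constant on $D_n$ is not null. Choose $N\geq1$ such that $A\cap(A-N)$ is infinite.

The functions $g$ and $(\phi^N)^*g$ are then both constant on infinitely many prime divisors. This forces them to be algebraically dependent. Otherwise they would define a map to $\A^2$ which is flat on a dense open set, and its fibers in that set would have codimension two.

Fix $a\in A$ and put $h=(\phi^a)^*g$. Then $h$ and $(\phi^N)^*h$ are also algebraically dependent. So the algebraic closure of $k(h)$ in $k(X)$ is preserved by $(\phi^N)^*$, and defines a $\phi^N$-equivariant fibration to a curve. Since $h$ is constant on $D$, the divisor $D$ is vertical.
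\end{proof}

For case (2) we use the following special case of the non-reduced dynamical Mordell--Lang theorem.

\begin{theorem}[{\cite[Theorem 1.2(2)]{LL}}]
\label{LLDML}
Let $\Phi$ be an automorphism of a smooth variety in characteristic zero, and let $Z$ be a closed subscheme. Let $S_j$, $j\geq1$, be closed subschemes with ideals $\mathcal I+\mathcal J^j$, having finitely many associated points in all. Then there is an $N$ such that, for every $j$, the set $\{n\geq0:\Phi^n(S_j)\subseteq Z\}$ meets each residue class modulo $N$ in a finite or cofinite set.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{sparsethm} in case \textup{(2)}]
By case (1), it suffices to show that $I$ contains an infinite arithmetic progression. We may assume that $\dim X\geq2$. Let $\nu:\widehat D\to D$ be a projective resolution. For $n\geq1$, consider the effective divisor $G_n=(\phi^n\circ\nu)^*D$ on $\widehat D$. Let $v$ be a prime divisor on $\widehat D$, and put $\mu_v(n)=\ord_vG_n$. We claim that $\mu_v$ is eventually periodic.

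Apply Theorem~\ref{LLDML} to $\Phi=\phi\times\mathrm{id}$ on $X\times\widehat D$, with $Z=D\times\widehat D$. Identify $\widehat D$ with the graph of $\nu$. Let $\mathcal I$ be the ideal of this graph and $\mathcal J$ the ideal of $v$. Then $S_j$ is the Cartier divisor $jv$ on the graph, whose only associated point is the generic point of $v$. Moreover $\Phi^n(S_j)\subseteq Z$ exactly when $\mu_v(n)\geq j$.

Fix a residue class $c$ modulo $N$, with $1\leq c\leq N$. If for some $j$ the inequality $\mu_v(n)\geq j$ has only finitely many solutions in this class, take the least such $j$. Then $\mu_v$ is eventually equal to $j-1$ on the class. Suppose that there is no such $j$, and consider the scheme-theoretic intersection
\[
Z_\infty=\bigcap_{i\geq0}\Phi^{-iN}(Z).
\]
We have $\Phi^N(Z_\infty)\subseteq Z_\infty$, and equality holds by noetherianity. For each $j$ there is an $n\equiv c \pmod N$ with $\Phi^n(S_j)\subseteq Z_\infty$. Hence $\Phi^c(S_j)\subseteq Z_\infty\subseteq Z$ for all $j$. This is absurd, since $\mu_v(c)$ is finite. The claim follows.

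Fix an ample class on $\widehat D$ with which to measure degrees. An integer $n\geq1$ belongs to $I$ exactly when $G_n$ is supported on $\nu^{-1}(V)$, that is, when
\[
\deg G_n=\sum_{v\subseteq\nu^{-1}(V)}\mu_v(n)\deg v .
\]
The sum is finite, so the right side is eventually periodic. The left side satisfies a linear recurrence, by the Cayley--Hamilton theorem for $\phi^*$ on $N^1(X)$. By the Skolem--Mahler--Lech theorem \cite{Lech}, $I$ is the union of a finite set and finitely many arithmetic progressions. Since $I$ is infinite, it contains an infinite progression.
\end{proof}

\end{document}
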